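# Exact duality and unbinding transitions of semiflexible polymers in short-range and marginal potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semiflexible polymers (filaments) unbind from an attractive potential when its strength falls below a threshold. Kierfeld and Lipowsky found a duality between bound and unbound filaments, which is exact for a point attraction and otherwise rests on a localization assumption. We prove a duality for extended potentials that needs no such assumption. For attractions varying as $|v|^{-\Delta}$ at large slopes $v$, the transition is the same for all $\Delta>-1$, contrary to their exponent relation. It is continuous, with a logarithmic correction, in $1+1$ dimensions without a wall, and of first order at a wall or in higher dimensions. For $\Delta=-1$ we obtain a continuously varying exponent and a transition of infinite order. For a wall with the marginal tail $z^{-2/3}$, the exponent is determined exactly by a quartic oscillator.

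## 1. Introduction

Semiflexible polymers, or filaments, such as DNA and F-actin resist bending, whereas directed polymers, or strings, resist stretching. Thermal fluctuations release both from an attractive potential at an unbinding transition. For strings this transition is understood in detail, even for the marginal potential $1/z^2$ [1, 2]. For filaments it governs adsorption and bundling [3–5], and the potential may depend on the slope $v$ as well as on the distance $z$.

Kierfeld and Lipowsky [6] observed that a point attraction acts like the source term of the transfer matrix equation. This duality gives the correlation length exponent $\nu_\parallel$ in terms of the return exponent $\chi_u$ of the unbound filament. For an attraction proportional to $|v|^{-\Delta}\delta(z)$ in $1+1$ dimensions, a further assumption led them to

$$1/\nu_\parallel=\min(\tilde\chi_u-1,1),\qquad \tilde\chi_u=\chi_u-(1-\Delta)/2, \tag{1}$$

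where $\chi_u=2$ without a wall and $\chi_u=5/2$ with one. This classification has remained in use [7], although other arguments conflict with it [8–10]. To our knowledge, proofs exist only for a discrete chain with contact pinning [11, 12].

In this letter we prove a duality for extended potentials without using any scaling hypothesis. For short-range potentials it gives the critical free energy, including its amplitude, and shows that the shift in (1) is absent; see (27) and (28). We then solve two marginal problems, in which the exponents do vary continuously; see (29)–(31).

## 2. Model

We use the weakly bent filament in $1+d$ dimensions, in the rescaled units of [6]. Its displacement $z(t)\in\mathbb R^d$ and slope $v=\partial_tz$ have the Boltzmann weight $\exp\{-\int_0^L[\frac14|\partial_tv|^2+V(z,v)]\,dt\}$. For $V=0$, the slope is a Brownian motion with generator $\nabla_v^2$. We write

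$$X=(z,v),\qquad \bar X=(z,-v),\qquad |X|=|v|+|z|^{1/3},\qquad [X]=1+|X|.$$

The letters $c,C$ denote positive constants, and $\sim$ means that a ratio tends to one.

All potentials are measurable and even in $v$. Each contains an attraction of strength $g>0$, which is nonzero on a set of positive measure. We consider three classes.

*Class A: short-range potentials.* The filament is confined to a region $D$, which is $\mathbb R^d$, the half-line $z>0$ (a wall, $d=1$), or the exterior of a ball ($d\ge2$). In $D$ we have $V=-U_g$ with $U_g=U_0+gW$. The functions $U_0,W\ge0$ are bounded by finite sums of terms

$$C(1+|v|)^{\alpha}(1+|z|)^{-p},\qquad p<1,\quad 0\le\alpha<3p-2. \tag{2}$$

This covers every well of finite range whose depth is $O((1+|v|)^{-\Delta})$ with $\Delta>-1$. It also covers attractive tails $|z|^{-p}$ with any $p>2/3$. If $U_0\neq0$, we assume that the filament is unbound for some $g>0$.

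*Class B: marginal slope dependence.* Here $d=1$, there is no wall, and $V=-\Phi(v)\delta(z)$. A crossing of the axis with $|v|=a$ contributes $1/a$ to $\int\delta(z)\,dt$, so it has the weight $P(a)=e^{\Phi(a)/a}$. We take

$$P(a)=\omega\, e^{g\beta(a)},\qquad 1\le\omega<2,\qquad 0\le\beta(a)\le C\min(a,1/a)^{\eta} \tag{3}$$

for some $\eta>0$. For $\omega>1$ this is the case $\Delta=-1$. For $\omega=1$ it describes $\Delta>-1$ with a cutoff at small slopes.

*Class C: marginal tail.* Here $d=1$, there is a wall, and

$$V=-w\,z^{-2/3}-gW(z,v)\qquad(z>0), \tag{4}$$

where $W\ge0$ is bounded and has finite range in $z$.

## 3. Transfer matrix equations

Let $Z_L(X,X')$ be the partition sum restricted to the initial state $X$ and the final state $X'$. For the free filament,

$$Z^0_L(X,X')=\Big(\frac{\sqrt3}{2\pi L^2}\Big)^{d}\exp\Big[-\frac{3|z'-z-L(v+v')/2|^2}{L^3}-\frac{|v'-v|^2}{4L}\Big]. \tag{5}$$

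Reversing the filament gives $Z_L(X,X')=Z_L(\bar X',\bar X)$. As integral operators, the partition sums are therefore symmetric for the pairing

$$\langle f,f'\rangle=\int f(\bar X)f'(X)\,dX. \tag{6}$$

The binding free energy per length, $F=1/\xi_\parallel$, is the exponential growth rate of $Z_L$. Precisely, let $\tilde Z_s=\int_0^\infty e^{-sL}Z_L\,dL$. Then $F$ is the infimum of those $s>0$ for which $\langle f,\tilde Z_sf\rangle$ is finite for all square-integrable $f\ge0$ of compact support. The filament is bound if $F>0$. If $g_c$ is the threshold, then $\nu_\parallel=\lim_{g\downarrow g_c}\ln F/\ln(g-g_c)$.

In class A, let $Z^u_L$ be the partition sum with the hard core alone, and $G_s$ its Laplace transform. It equals (5) times the probability that the Gaussian bridge stays in $D$. Since $D$ is open and connected, $0<Z_L^u\le Z_L^0$. Expanding the Boltzmann weight gives a series of nonnegative terms,

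$$\tilde Z_s=\sum_{j\ge0}(G_sU_g)^jG_s. \tag{7}$$

We now bring the other two classes into this form.

In class B, both ends are placed on the axis, with slopes $a>0$ and $\pm b$. Kernels act on functions of $y=\ln a$, and the pairing is $\int ff'\,dy$. Put

$$R_s(a,b)=ab\sum_\pm\int_0^\infty e^{-sL}Z^0_L\big((0,a),(0,\pm b)\big)\,dL .$$

By Rice's formula, crossings at position $L$ with slope $v'$ have the density $|v'|Z^0_L$. Writing each crossing weight as $1+(P-1)$ and using the Markov property, we find

$$ab\sum_\pm\tilde Z_s=\sum_{j\ge0}[R_s(P-1)]^jR_s. \tag{8}$$

The operator $R_s$ is a function of the string Hamiltonian $H_s=-\partial_y^2+4se^{2y}$. To see this, abbreviate $\mathcal K_k=(2k/\pi^2)K_{ik}(2\sqrt s\,a)K_{ik}(2\sqrt s\,b)$. By the Kontorovich–Lebedev expansion, a function $f(\sqrt{H_s})$ has the kernel $\int_0^\infty f(k)\sinh(\pi k)\,\mathcal K_k\,dk$. We use the integral [13]

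$$\int_0^\infty K_{ik}(x)K_{ik}(x')\cosh[(\pi-\theta)k]\,dk=\frac\pi2K_0\big(\sqrt{x^2+x'^2-2xx'\cos\theta}\big)$$

together with $2K_0(2\sqrt{sq})=\int_0^\infty e^{-sL-q/L}\,dL/L$. Differentiation with respect to $\theta$ gives

$$\int_0^\infty\sinh[(\pi-\theta)k]\,\mathcal K_k\,dk=\frac{ab\sin\theta}{\pi}\int_0^\infty\frac{dL}{L^2}\,e^{-sL-(a^2+b^2-2ab\cos\theta)/L}. \tag{9}$$

By (5), the two terms of $R_s$ are the cases $\theta=\pi/3$ and $\theta=2\pi/3$. Thus $f(k)=[\sinh(2\pi k/3)+\sinh(\pi k/3)]/\sinh\pi k$, that is,

$$R_s=\big[2\cosh(\tfrac\pi3\sqrt{H_s})-1\big]^{-1}. \tag{10}$$

This diagonalization of the crossing statistics goes back to McKean [14]; see also [15, 16]. Summing the constant part $\omega-1$ of $P-1$ first, we turn (8) into (7) with

$$G_s=\big[2\cosh(\tfrac\pi3\sqrt{H_s})-\omega\big]^{-1},\qquad U_g=\omega(e^{g\beta}-1). \tag{11}$$

In class C we use $y=\ln z$, the scaling variable $u=v/z^{1/3}$ of [3], and a new length $\tau$ with $d\tau=z^{-2/3}dt$. Itô's formula gives

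$$dy=u\,d\tau,\qquad du=-\tfrac13u^2\,d\tau+\sqrt2\,dB_\tau,$$

and hitting the wall corresponds to a divergence of $u$. Before this divergence, Girsanov's formula removes the drift of $u$ at the cost of the factor

$$\exp\Big[-\int\frac{u^2}{6}\,du-\int\frac{u^4}{36}\,d\tau\Big]=\frac{J(y_0,u_0)}{J(y_\tau,u_\tau)}\exp\Big[-\int\frac{u^4}{36}\,d\tau\Big],\qquad J=e^{u^3/18-y/3}.$$

The filament at the wall is thus mapped onto a filament $y(\tau)$ without a wall, whose slope $u$ feels a quartic potential. The tail in (4) becomes a constant. Up to positive continuous factors at the ends, which do not affect $F$, we obtain (7) with

$$G_s=\int_0^\infty S^s_\tau\,d\tau,\qquad S^s_\tau f=\mathbb E\Big[e^{-sL_\tau+\int_0^\tau(w-u^4/36)\,d\tau'}f(y_\tau,u_\tau)\Big],\qquad U_g=g\,e^{2y/3}W. \tag{12}$$

Here $L_\tau=\int_0^\tau e^{2y/3}d\tau'$ is the original length, $\mathbb E$ refers to a free filament $(y,u)$, and the pairing (6) is taken in the variables $(y,u)$.

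## 4. Scaling behaviour of unbound filaments

*Class A.* Let $G^0=\int_0^\infty Z_L^0\,dL$, so that $G_s\le G^0$. We first show that, for some $0<\eta\le1/2$,

$$\sup_X\int G^0(X,X')\,U_g(X')\,[X']^{\eta}\,dX'<\infty. \tag{13}$$

The factor $[X']^\eta$ can be absorbed into (2) by changing $\alpha$ and $p$ slightly. It remains to integrate the mean of (2) along a free filament that starts at $X$.

The displacement $z_t$ is Gaussian, with mean $z+vt$ and width of order $t^{3/2}$. Hence $\mathbb E|z_t|^{-p'}\le C\max(|z+vt|,t^{3/2})^{-p'}$ for $p<p'<1$. With $r=1+|v|$, Hölder's inequality bounds the mean of (2) by

$$C(r+\sqrt t)^{\alpha}\max(1,|z+vt|,t^{3/2})^{-p}.$$

The range $t>r^2$ contributes at most $C\int_1^\infty t^{(\alpha-3p)/2}dt<\infty$. The range $t<r^2$ gives a bounded contribution if $|v|\le1$. Otherwise it gives at most $Cr^\alpha\int_0^{r^2}|z+vt|^{-p}dt\le Cr^{\alpha+2-3p}\le C$. This proves (13).

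The kernel $G^0$ is positive and continuous for $X\ne X'$. Under $(z,v)\to(\lambda^3z,\lambda v)$ it is homogeneous of degree $-n$, where $n=4d-2$. Therefore $G^0(0,X')\ge c|X'|^{-n}$, and $G^0(X,X')\le C|X|^{-n}$ for $|X'|\le|X|/2$. It follows that, for $\gamma\ge0$,

$$\int U_g\,[X]^{\eta-n}dX<\infty,\qquad G^0\big(U_g[\,\cdot\,]^{-\gamma}\big)(X)\le C[X]^{-\min(\gamma+\eta,\,n)}. \tag{14}$$

The first bound is (13) at $X=0$. For the second, use (13) in the region $|X'|>|X|/2$ and the first bound in the remaining region.

At a wall we need one more estimate. For a fixed initial state, the probability of avoiding the wall up to length $L$ is $O(L^{-1/4})$ [17]. It increases with $z$ and $v$. Comparing with the state $([X]^3,[X])$ and rescaling, we bound it by $C([X]^2/L)^{1/4}$, and hence by $C([X]^2/L)^{\eta/2}$. We apply this to the first third of the filament and to the reversed last third. On the middle third we use $Z^0_{L/3}\le CL^{-2}$. The result is

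$$Z^u_L(X,X')\le CL^{-2-\eta}[X]^\eta[X']^\eta. \tag{15}$$

*Class B.* Define $\mu\in(0,1]$ by

$$\omega=2\cos(\pi\mu/3). \tag{16}$$

To invert the Laplace transform in (11), we write

$$\frac{\sinh\pi k}{2\cosh\frac{\pi k}3-\omega}=\sinh\frac{2\pi k}3+\omega\sinh\frac{\pi k}3+(\omega^2-1)\frac{\sinh\frac{\pi k}3}{2\cosh\frac{\pi k}3-\omega}.$$

The last fraction equals $\frac3\pi\int_0^\infty\frac{\cosh[(3-\mu)r]}{\sinh3r}\sin kr\,dr$ [13]. We apply (9) to each term, continuing it analytically to $\theta=\pi-ir$ for the last one. The integrals may be exchanged because $\mathcal K_k$ decays exponentially. This gives $G_s=\int_0^\infty e^{-sL}Z^u_L\,dL$, which also defines $G_0$, with

$$\begin{aligned}Z_L^u(a,b)&=\frac{ab}{L^2}\,e^{-(a^2+b^2)/L}\,\Omega(ab/L),\\ \Omega(x)&=\frac{\sqrt3}{2\pi}(e^x+\omega e^{-x})+\frac{3(\omega^2-1)}{\pi^2}\int_0^\infty\frac{\sinh r\,\cosh[(3-\mu)r]}{\sinh3r}\,e^{-2x\cosh r}dr.\end{aligned} \tag{17}$$

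The fraction in the integral behaves as $\frac12e^{(1-\mu)r}$ for large $r$. Hence $\Omega(x)\sim A_\mu x^{\mu-1}$ as $x\to0$, where

$$A_\mu=\frac{3(\omega^2-1)\Gamma(1-\mu)}{2\pi^2}\quad(\mu<1),\qquad A_1=\frac{\sqrt3}{\pi}.$$

Moreover $\Omega(x)\le Cx^{\mu-1}e^{3x/2}$ for all $x>0$. Consequently

$$Z^u_L\le C(ab)^\mu L^{-1-\mu}e^{-(a^2+b^2)/4L},\qquad \lim_{L\to\infty}L^{1+\mu}Z^u_L=A_\mu(ab)^\mu. \tag{18}$$

Thus $\chi_u=1+\mu$. The number $(\mu-1)/2$ is the continuation to $\omega>1$ of the partial survival exponent of [18, 16].

Integrating (18) gives $G_0\le Ce^{-\mu|y-y'|}$. For $0\le\gamma'\le\mu$ this is at most $Ce^{-\gamma'|y|+\gamma'|y'|}$. Together with (3), this yields

$$G_0\big(U_ge^{-\gamma|\cdot|}\big)(y)\le Ce^{-\min(\gamma+\eta/2,\,\mu)|y|}\qquad(\gamma\ge0). \tag{19}$$

*Class C.* Let $\mathcal E(\gamma)$ and $\varphi_\gamma>0$ be the ground state energy and the normalized ground state of

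$$Q_\gamma=-\partial_u^2+\frac{u^4}{36}-\frac{\gamma u}{3}. \tag{20}$$

The function $\mathcal E$ is even, analytic and concave, and it tends to $-\infty$. It therefore decreases strictly for $\gamma>0$. We take $w<\mathcal E(0)$ and define $\mu>0$ by $\mathcal E(\mu)=w$.

The operator $e^{-\gamma y/3}S^0_\tau e^{\gamma y/3}$ is a convolution in $y$ with a positive kernel. Since $y_\tau-y_0=\int u\,d\tau$, the integral of this kernel over $y$ is the kernel of $e^{-\tau(Q_\gamma-w)}$. Young's inequality then bounds the norm on $L^2(dy\,du)$:

$$\big\|e^{\mp\gamma y/3}S^s_\tau\, e^{\pm\gamma y/3}\big\|\le e^{-[\mathcal E(\gamma)-w]\tau}\qquad(s\ge0). \tag{21}$$

The right-hand side is integrable in $\tau$ for $|\gamma|<\mu$.

## 5. Duality mapping

We consider $T=G_sU_g$ for $s\ge0$ and $g>0$. It acts on $L^\infty$ in classes A and B, and on $L^2$ in class C. We claim that:

- $T^2$ is compact;
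- $T$ is norm continuous in $(s,g)$ and tends to zero as $s\to\infty$;
- cutting off $U_g$ outside a large compact set changes $T$ arbitrarily little in norm.

In class A, (13) and (14) allow us to restrict $X'$ and $X$ to bounded sets, with an error that is small uniformly in $s$. The truncated potential is bounded and integrable, so the lengths $L<\epsilon$ and $L>1/\epsilon$ contribute $O(\epsilon)$. The remaining kernel is bounded, so a thin layer along the hard core can be removed as well. In class B, the same truncations follow from (3), (19) and (18).

In both classes, the truncated kernel is uniformly continuous in $(s,g)$ and vanishes as $s\to\infty$. It is compact from $L^\infty$ to $L^2$, being Hilbert–Schmidt, and bounded from $L^2$ to $L^\infty$. Its square is therefore compact. These properties pass to the norm limit.

In class C, (21) allows us to restrict $\tau$ to $[\epsilon,1/\epsilon]$. There the kernel of $S_\tau^0$ is bounded, by (5). Its integral over the initial state is $e^{w\tau}(e^{-\tau Q_0}1)(u')$, which is integrable in $u'$. Also, $U_g^2$ is bounded by an integrable function of $y'$. Thus $S_\tau^0U_g$ is Hilbert–Schmidt, uniformly in $\tau$, and it dominates $S^s_\tau U_g$. The claims follow by dominated convergence.

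We now use Jentzsch's theorem [19, Theorem V.6.6]. It concerns an integral operator on $L^q$, $1\le q\le\infty$, with a strictly positive kernel and a compact power. Its spectral radius is a positive eigenvalue, whose eigenfunction is strictly positive and unique up to a factor.

We apply this to $T$ on the set $\{U_g>0\}$ and call the eigenvalue $\rho(s,g)$. The normalized eigenfunction $\psi$ is extended to all states by $\psi=T\psi/\rho$. The nonzero spectrum is discrete, so $\rho$ is continuous. So is $\psi$: by compactness of $T^2$, the eigenfunctions along any convergent sequence of parameters have a convergent subsequence, and uniqueness identifies the limit. Starting from $\gamma=0$, finitely many applications of (14) or (19) give

$$\psi\le C[X]^{-n}\quad\text{(class A)},\qquad \psi\le Ce^{-\mu|y|}\quad\text{(class B)}, \tag{22}$$

locally uniformly in $s\ge0$ and $g>0$.

For two parameter pairs $(s,g)$ and $(s',g')$, the symmetry of $G_s$ yields

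$$\rho\,\langle\psi,U_{g'}\psi'\rangle-\rho'\langle\psi,U_g\psi'\rangle=\langle U_g\psi,(G_s-G_{s'})U_{g'}\psi'\rangle. \tag{23}$$

All terms are finite, by (22), (14) and (3), or by square integrability in class C. Taking $g=g'$ shows that $\rho$ decreases strictly with $s$. Taking $s=s'$ shows that it increases strictly with $g$.

If $s>0$ and $\rho<1$, the series (7) converges in norm. Its sum is bounded on $L^2$; in classes A and B this follows from symmetry and the Schur test. If $\rho>1$, we cut off $U_g$ outside a compact set while keeping $\rho>1$. The function $f=U_g\psi$ of the truncated problem then gives $\langle f,\tilde Z_sf\rangle\ge\langle\psi,f\rangle\sum_j\rho^{j+1}=\infty$.

Finally, $\rho(0,g)$ grows at least linearly for large $g$. It is at most one for some $g>0$, by assumption if $U_0\ne0$ and because $T\to0$ as $g\to0$ otherwise. There is thus a unique threshold $0<g_c<\infty$ with $\rho(0,g_c)=1$. For $g\le g_c$ we have $F=0$. For $g>g_c$ the free energy is positive, tends to zero as $g\downarrow g_c$, and is fixed by the duality mapping

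$$\rho(F,g)=1,\qquad \psi_g=G_F\,\sigma_g,\qquad \sigma_g=U_g\psi_g. \tag{24}$$

The bound state is the Laplace transformed partition sum of an unbound filament with the extended source $\sigma_g$. Marking quantities at $g_c$ by the index $c$, we obtain from (23) the exact relation

$$\langle\psi_c,(U_g-U_c)\psi_g\rangle=\langle\sigma_c,(G_0-G_F)\sigma_g\rangle. \tag{25}$$

For a point attraction, $T$ has rank one and (24) is the mapping of [6]. In general it is a non-self-adjoint version of the Birman–Schwinger principle, which Klaus and Simon [20] used for binding thresholds of Schrödinger operators. A related Perron–Frobenius construction for discrete chains appears in [11].

## 6. Exponent relations

Put $\delta=g-g_c$. By the continuity of $\psi$, and by (22) in classes A and B, the left-hand side of (25) is asymptotic to $N\delta$, where

$$N=\langle\psi_c,(\partial_gU_g)_c\,\psi_c\rangle\in(0,\infty).$$

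In classes A and B we therefore have

$$N\delta\sim\int_0^\infty(1-e^{-FL})\,\Lambda_g(L)\,dL,\qquad \Lambda_g(L)=\langle\sigma_c,Z_L^u\sigma_g\rangle. \tag{26}$$

Fix $g_1>g_c$. For $g_c\le g\le g_1$ the sources are bounded by $\sigma_*=CU_{g_1}[X]^{-n}$ in class A, and by $\sigma_*=C\beta e^{-\mu|y|}$ in class B. Hence $\Lambda_g\le\Lambda_*=\langle\sigma_*,Z_L^u\sigma_*\rangle$, and $\int\Lambda_*\,dL=\langle\sigma_*,G_0\sigma_*\rangle$ is finite.

We begin with class A. By (14), $\sigma_*[X]^\eta$ is integrable. Therefore $\Lambda_*\le CL^{-4}$ for $d\ge2$, by (5), and $\Lambda_*\le CL^{-2-\eta}$ at a wall, by (15). In both cases $L\Lambda_*$ is integrable. We divide (26) by $F$ and use dominated convergence. The Chapman–Kolmogorov relation gives $\int L\Lambda_c\,dL=\langle\sigma_c,G_0^2\sigma_c\rangle=\langle\psi_c,\psi_c\rangle$. The transition is thus of *first order*:

$$F\sim\frac{N}{\langle\psi_c,\psi_c\rangle}\,\delta\qquad\text{(class A, at a wall or for }d\ge2). \tag{27}$$

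In the remaining cases of classes A and B, the kernel $L^{1+\mu}Z_L^u$ is bounded by $Ch(X)h(X')$ and converges to $Ah(X)h(X')$. For class A with $D=\mathbb R$, (5) gives $\mu=1$, $h=1$ and $A=\sqrt3/(2\pi)$. For class B, (18) gives $h=a^\mu$ and $A=A_\mu$.

Since $h\sigma_*$ is integrable, $L^{1+\mu}\Lambda_g(L)$ tends to $Am^2$ as $L\to\infty$ and $g\to g_c$ jointly, where $m=\int h\sigma_c>0$. Any bounded range of $L$ contributes only $O(F)$ to (26). The integral is therefore asymptotic to $Am^2F\ln(1/F)$ if $\mu=1$, and to $Am^2\Gamma(1-\mu)F^\mu/\mu$ if $\mu<1$. We obtain the *continuous* transitions

$$F\sim\frac{N}{Am^2}\,\frac{\delta}{\ln(1/\delta)}\qquad\text{(class A with }D=\mathbb R\text{; class B with }\omega=1) \tag{28}$$

and

$$F\sim\Big[\frac{\mu N\,\delta}{Am^2\,\Gamma(1-\mu)}\Big]^{1/\mu},\qquad \frac1{\nu_\parallel}=\mu=\frac3\pi\arccos\frac\omega2\qquad\text{(class B with }1<\omega<2). \tag{29}$$

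Equations (27) and (28) contradict (1), which is equation (21) of [6]. That relation gives $\nu_\parallel=2/(1+\Delta)$ for $|\Delta|<1$ without a wall, and a continuous transition for $-1<\Delta<0$ at a wall. They also exclude, within this model, the weakly continuous transition reported for a square well at a wall [5, 7].

The reason can be read off from (25). The condition in [6] integrates the unbound partition sum against $\Phi(v)$, which produces a factor $L^{(1-\Delta)/2}$. The exact relation integrates it against the source $U_g\psi_g$. By (22), the extra factor $\psi_g$ makes the integral over slopes converge.

For slope-independent wells, our results confirm the first-order transition argued for in [8, 10] and the renormalization group prediction of [9]. The same two types of transition were proved for the discrete pinning model with $d=1$ in [11], with the sharp logarithmic asymptotics in [12]. Equations (27) and (28) establish them, with amplitudes, for continuum potentials with slope dependence and tails, in every dimension.

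The exponent (29) diverges as $\omega\to2$. To go beyond this point, we take $P=\omega$ for $a>1$ and $P=1$ otherwise, and vary $\omega$. Put $q=P-1$ and $Y=\frac12\ln[1/(4s)]$, so that $H_s=-\partial_y^2+e^{2(y-Y)}$. The series (8) is governed by the positive self-adjoint operator $\hat T=\sqrt q\,R_s\sqrt q$. Comparing Taylor coefficients in (10) gives the form inequalities

$$R_s^{-1}\ge1+\frac{\pi^2}9H_s,\qquad R_s\ge1-\frac{\pi^2}9H_s.$$

For $\omega\ge2$, the first inequality implies

$$R_s^{-1}-q\ge2-\omega-\frac{\pi^2}9\partial_y^2+\mathbf 1_{\{y\notin[0,Y]\}}.$$

The last two terms form a square well with lowest level $\pi^4/(9Y^2)+O(Y^{-3})$. If $\omega-2$ lies below this level, then $\|\hat T\|<1$ and (8) converges.

In the second inequality we insert $f=\sqrt{2/Y}\sin(\pi y/Y)$ on $[0,Y]$, for which $\langle f,H_sf\rangle=\pi^2/Y^2+O(Y^{-3})$. This gives $\langle f,\hat Tf\rangle>1$ once $\omega-2>\pi^4/(9Y^2)+CY^{-3}$. Then (8) diverges, because $\langle f,\hat T^jf\rangle\ge\langle f,\hat Tf\rangle^j$.

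The two bounds show that $F=0$ for $\omega\le2$. They also locate $s=F$ at $Y=\pi^2/(3\sqrt{\omega-2})+O(1)$. The transition lies exactly at $\omega=2$ and is of *infinite order*:

$$\ln\xi_\parallel=\frac{2\pi^2}{3\sqrt{\omega-2}}+O(1)\qquad(\omega\downarrow2). \tag{30}$$

The same trial function can be translated along the $y$-axis. Placed at large slopes, it shows that a contact attraction with $\Delta<-1$ binds at any strength. Placed at small slopes, it shows that a purely homogeneous contact attraction with $\Delta>-1$ has $F=\infty$. A regularization, such as the finite range in class A or the cutoff in (3), is therefore necessary.

We turn to class C. By the resolvent identity $G_0-G_F=FG_0e^{2y/3}G_F$, relation (25) becomes

$$N\delta\sim\langle\sigma_c,(G_0-G_F)\sigma_g\rangle=F\,\langle\psi_c,e^{2y/3}\psi_g\rangle.$$

The sources converge in $L^2$ and vanish for large $y$. If $\mu>1$, then (21) with $\gamma=1$ shows that $e^{y/3}\psi_g\to e^{y/3}\psi_c$ in $L^2$. Hence $F/\delta$ has a finite positive limit. For $\mu\le1$ we bound $\delta$ from both sides.

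For the upper bound, let $0<\gamma<\mu$ and use $1-e^{-FL_\tau}\le(FL_\tau)^\gamma$ in (12). Dividing $[0,\tau]$ into unit intervals and using $|u|\le C_\epsilon+\epsilon u^4$, we get

$$L_\tau^\gamma\le C_\epsilon\,e^{\epsilon\int_0^\tau u^4d\tau'}\sum_{0\le j\le\tau}e^{2\gamma y_j/3}.$$

Let $\hat S_\tau$ be $S^0_\tau$ with the quartic coefficient reduced by $\epsilon$. For small $\epsilon$, the bound (21) for $\hat S_\tau$ still decays exponentially. The Markov property at $j$ and the Cauchy–Schwarz inequality give

$$\delta\le CF^\gamma\sum_{j\ge0}\int_0^\infty\langle\hat S_j\sigma_c,\,e^{2\gamma y/3}\hat S_\tau\sigma_g\rangle\,d\tau\le CF^\gamma .$$

For the lower bound, now put $Y=\frac32\ln(1/F)$. Both $\psi=\psi_g$ and $\psi=\psi_c$ satisfy $\psi\ge S^F_\tau\psi$ for all $\tau$. By translation in $y$, the kernel of $S_1^F$ has a positive lower bound, independent of $F$, for $y\le Y$, $|y-y'|\le2$ and $|u|,|u'|\le1$. The integral of $\psi$ over $[-1,1]^2$ is also bounded below, because $\psi_g\to\psi_c>0$. Iterating in unit steps, we obtain the rough bound

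$$\psi(y,u)\ge ce^{-C|y|}\qquad(y\le Y,\ |u|\le1).$$

To improve it, we transform with $h=e^{-\mu y/3}\varphi_{-\mu}(u)$, which is invariant under $S^0_\tau$:

$$\psi(y,u)\ge h(y,u)\,\hat{\mathbb E}\big[e^{-FL_\tau}(\psi/h)(y_\tau,u_\tau)\big].$$

Under $\hat{\mathbb E}$, the slope is an ergodic diffusion with stationary density $\varphi_{-\mu}^2$. Its mean is $-\bar u=3\mathcal E'(\mu)<0$. In particular, $e^{-2y/3}L_\infty$ is almost surely finite, and its law does not depend on the initial value $y$.

Fix $u$ and $\epsilon>0$, and take $y\in[Y-1,Y]$ and $\tau=y/\bar u$. As $F\to0$, the variable $FL_\tau$ stays bounded in probability. The event $|y_\tau|\le\epsilon Y$ has probability tending to one, and the probability of $|u_\tau|\le1$ has a positive limit. The rough bound then gives $\psi(y,u)\ge c(u)F^{\mu/2+C\epsilon}$ for all sufficiently small $F$, with $C$ independent of $\epsilon$.

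We restrict the pairing to $y\in[Y-1,Y]$, where $Fe^{2y/3}\ge c$, and apply Fatou's lemma. This yields $\delta\ge cF^{\mu+2C\epsilon}$. Since $\gamma<\mu$ and $\epsilon>0$ were arbitrary, we arrive at

$$1/\nu_\parallel=\min(\mu,1),\qquad \mathcal E(\mu)=w\qquad\text{(class C)}. \tag{31}$$

The transition is of first order for $w<\mathcal E(1)$ and continuous for $\mathcal E(1)<w<\mathcal E(0)$. The exponent diverges as $w\uparrow\mathcal E(0)$.

As a check, for $w=0$ the zero-energy solution $Je^{\mu y/3}\varphi_\mu$ is the known one proportional to $z^{1/6}$ [3]. Thus $\mathcal E(3/2)=0$, and $1+\mu$ takes the value $\chi_u=5/2$ of the bare wall. Continuously varying exponents for marginal tails are known for strings [2], and functional renormalization suggests them more generally [21]. The relations of [6] require $\chi_u$ as an input, whereas (31) determines $\nu_\parallel$ from the potential. We are not aware of earlier derivations of (29)–(31).

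## 7. Conclusions

We have proved a duality between bound and unbound filaments for potentials that are extended in position and slope. For short-range attractions with $\Delta>-1$, the slope dependence changes the threshold and the amplitude, but not the type of the transition. New critical behaviour appears at the margins. A reward for crossing the axis gives the exponent (29) and the essential singularity (30). A tail $z^{-2/3}$ at a wall gives the exponent (31).

The marginal cases were treated for $d=1$ only, and in the continuous regime of (31) we obtained the exponent but not the amplitude. All results concern the weakly bent filament, which describes a real polymer as long as $\xi_\parallel$ is small compared with the persistence length.
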